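# AN EXACT CRITERION FOR GENERALIZED DUALITY IN GAUGED WZW MODELS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A gauged WZW model can be deformed by embedding the gauge group $H$ in $G$ differently on the two sides of the group element. Such models have been proposed as a non-Abelian extension of axial/vector duality. For compact $G$ we determine exactly when the duality holds. A model twisted by automorphisms has the spectrum of the vector model if and only if the two embeddings are conjugate element by element. It is isomorphic to the vector model if and only if a single element of $G$ conjugates one embedding into the other. Both criteria are valid above a level that depends only on $G$. At large level they survive the removal of vacuum degeneracy, and the second extends beyond twists by automorphisms. In particular, the proposed transposition duality fails for $SU(N+1)/SU(N)$, $N\ge3$, at every level. The gap between the two criteria yields infinite families of inequivalent coset theories with identical spectra. The example $Spin(8)/SU(3)$ is worked out.

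## 1. Introduction

The two dimensional black hole [1] arises from either the vector or the axial gauging of a WZW model, and the two gaugings are dual [2]. Bars and Sfetsos [3] extended this construction to any pair $(G,H)$ through the action

$$S=S_0(g)-\frac{k}{4\pi}\int d^2\sigma\,{\rm Tr}\big(A_-\partial_+gg^{-1}-\tilde A_+g^{-1}\partial_-g+A_-g\tilde A_+g^{-1}-A_-A_+\big).\tag{1.1}$$

Here $S_0$ is the WZW action. A single gauge field $a$ enters through two embeddings, $A=\epsilon_L(a)$ and $\tilde A=\epsilon_R(a)$, which must induce the same inner product on the Lie algebra of $H$. Gauge transformations act by $g\to\epsilon_L(h)\,g\,\epsilon_R(h)^{-1}$.

When $\epsilon_R=g_0^{-1}\epsilon_Lg_0$, the substitution $g\to gg_0$ relates (1.1) to the vector action. By comparing classical solutions, it was argued in [3] that the transposed generators $-t_a^T$ give a dual model even when no such $g_0$ exists. The quantum proof was left open.

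Kiritsis and Obers [4] later argued that gaugings which differ by outer automorphisms correspond to the same conformal field theory. Quella and Schomerus [5] found the modular invariant partition function of a general asymmetric coset. Integrable deformations of (1.1) were constructed in [6], where it is again noted that inner twists are field redefinitions. As far as we know, no necessary and sufficient condition for duality has been given.

In this paper such a condition is derived. We take $G$ compact and simply connected, and $H$ the product of a compact simply connected group and a torus. The maps $\epsilon_{L,R}:H\to G$ have finite kernels. The level of each simple factor of $G$ is a fixed positive integer multiple of $k$.

We write $T_{LR}$ for the theory (1.1), and $T_{LL},T_{RR}$ for the two vector models. By an isomorphism we mean a unitary map of states which commutes with both Virasoro algebras and preserves operator products. It need not respect any other structure. We use three terms for a pair of embeddings.

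- They are *conjugate* if $\epsilon_R=g_0^{-1}\epsilon_Lg_0$ for some $g_0\in G$.
- They are *element-conjugate* if $\epsilon_L(h)$ and $\epsilon_R(h)$ are conjugate in $G$ for each $h$ separately. Equivalently, every representation of $G$ has the same $H$ content under both [7,8].
- They form a *twist* if $\epsilon_R=\Omega\circ\epsilon_L\circ\omega$, where $\Omega$ and $\omega$ are automorphisms of $G$ and $H$ preserving the inner products. This covers the choices proposed in [3]. For a twist, $T_{RR}$ is a relabelling of $T_{LL}$.

The results are as follows.

**(I)** *Element-conjugate embeddings give equal torus partition functions, $Z_{LR}=Z_{LL}$, at every level. For a twist, the converse holds for all $k\ge6$, and for all $k\ge1$ if $G=SU(N)$ or $Sp(N)$.*

**(II)** *There is a level $k_0$, depending only on $G$, such that for every twist and every $k\ge k_0$ the theories $T_{LR}$ and $T_{LL}$ are isomorphic if and only if the embeddings are conjugate.*

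A gauged WZW model may have several vacua [9], and it then splits into components with one vacuum each. One could hope for a duality between components. The third result excludes this.

**(III)** *Let $\epsilon_L,\epsilon_R$ be any two admissible embeddings whose images contain no simple factor of $G$. For all sufficiently large $k$, some component of $T_{LR}$ is isomorphic to some component of $T_{LL}$ if and only if the embeddings are conjugate. For a twist that is not element-conjugate, no component of $T_{LR}$ even has the spectrum of a component of $T_{LL}$.*

Thus the field redefinitions already noticed in [3] are the only source of duality with the vector model. The general equivalence proposed in [3,4] cannot hold as an isomorphism. Weaker relations, such as equivalence after an orbifold, are not excluded.

Element-conjugate embeddings need not be conjugate [7,8,10], so these results also produce inequivalent theories with the same spectrum. The closest precedent is due to Davydov [11], who used class-preserving automorphisms of finite groups to obtain different orbifold theories with the same modular invariant.

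Section 2 collects the standard facts that we use. Section 3 proves (I) and (II). Section 4 classifies the light states at large level and proves (III). Section 5 treats transposition, the non-compact models of [3], and $Spin(8)/SU(3)$.

## 2. States and Couplings

Let $\mathcal V_\lambda$ and $\mathcal U_\mu$ be the chiral sectors of the $G$ and $H$ WZW models, with ground spaces $V_\lambda,U_\mu$ and conformal weights $\Delta_\lambda,\Delta_\mu$. For the torus factor of $H$ we use the lattice-extended current algebra, so both sets of labels are finite. Each embedding gives a decomposition

$$\mathcal V_\lambda=\bigoplus_\mu\mathcal B^{L}_{\lambda\mu}\otimes\mathcal U_\mu,\qquad V_\lambda=\bigoplus_\mu B^{L}_{\lambda\mu}\otimes U_\mu,\tag{2.1}$$

and similarly with $R$. The coset Virasoro algebra acts on $\mathcal B_{\lambda\mu}$, with character $b_{\lambda\mu}(q)$. The space $B_{\lambda\mu}$ is the subspace of $\mathcal B_{\lambda\mu}$ of weight $\Delta_\lambda-\Delta_\mu$.

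The state space and partition function are [5,12]

$$\mathcal H_{LR}=\bigoplus_{\lambda,\mu}\mathcal B^L_{\lambda\mu}\otimes\overline{\mathcal B^R_{\lambda\mu}},\qquad Z_{LR}=\sum_{\lambda,\mu}b^L_{\lambda\mu}\,\overline{b^R_{\lambda\mu}}.\tag{2.2}$$

We have not divided by field identifications. They are dealt with in section 4.

For a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, let $\mathcal F^G_\lambda$ be the space of three-point conformal blocks, with fixed points and local coordinates. A block is a trilinear form on the $\mathcal V_{\lambda_i}$. It is determined by its restriction to ground states, which is a $G$-invariant tensor. Every invariant tensor occurs once $k$ is large compared with the $\lambda_i$ [13].

The WZW three-point function is $\sum_aF_a\overline{F_a}$, where the $F_a$ are orthonormal for a positive definite inner product $(\ ,\ )_G$ on $\mathcal F^G_\lambda$. Positivity is the unitarity of the WZW model [14]. The same statements hold for $H$.

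Inserting $u=u_1\otimes u_2\otimes u_3$, with $u_i\in\mathcal B^L_{\lambda_i\mu_i}$, into a block of $G$ leaves a block of $H$. This defines a linear map

$$\psi_L(u):\mathcal F^G_\lambda\to\mathcal F^H_\mu,\tag{2.3}$$

and $\psi_R(w)$ is defined in the same way. The coupling of the three states $u_i\otimes\bar w_i$ is

$$C_{LR}(u,w)=\sum_a\big(\psi_R(w)F_a,\ \psi_L(u)F_a\big)_H={\rm tr}\,\psi_R(w)^\dagger\psi_L(u).\tag{2.4}$$

For vector gauging this is the standard coset formula [12,15,16]. Its derivation applies unchanged to (1.1). At fixed gauge field the WZW correlator factorizes into blocks depending on $A_-$ and conjugate blocks depending on $\tilde A_+$. The integral over the gauge field is then the inner product of $H$ blocks. We take (2.2) and (2.4) as the definition of the quantum theory.

If the embeddings are conjugate, $g_0$ maps $\mathcal B^R_{\lambda\mu}$ unitarily onto $\mathcal B^L_{\lambda\mu}$ and leaves all blocks invariant. Hence $T_{LR}\cong T_{LL}$ at every level. This proves the "if" parts of (II) and (III).

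In section 4 we need one more standard fact. As $k\to\infty$ with fixed labels, operator products of WZW primaries become pointwise products of the matrix elements $D^\lambda(g)$ [16]. Writing $d$ for dimensions, this says that $(\ ,\ )_G$ tends to $(d_{\lambda_1}d_{\lambda_2}d_{\lambda_3})^{-1/2}$ times the ordinary inner product of tensors, and likewise for $H$.

To a zero-mode state $u\otimes\bar w\in B^L_{\lambda\mu}\otimes\overline{B^R_{\lambda\mu}}$ assign the function

$$f(g)=\sqrt{d_\lambda/d_\mu}\ \sum_m\big\langle D^\lambda(g)(w\otimes e_m),\ u\otimes e_m\big\rangle,\tag{2.5}$$

where $e_m$ is an orthonormal basis of $U_\mu$. By the Peter–Weyl theorem, orthonormal bases of these states give an orthonormal basis of the gauge invariant functions on $G$. The Haar integral of $D^{\lambda_1}\otimes D^{\lambda_2}\otimes D^{\lambda_3}$ is the projector on invariant tensors. Substituting in (2.4) therefore gives

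$$\lim_{k\to\infty}C_{LR}=\int_Gdg\,f_1f_2f_3 .\tag{2.6}$$

## 3. Duality at Finite Level

We begin with the torus. From (2.2),

$$Z_{LL}+Z_{RR}-2\,{\rm Re}\,Z_{LR}=\sum_{\lambda,\mu}\big|b^L_{\lambda\mu}-b^R_{\lambda\mu}\big|^2.\tag{3.1}$$

Suppose the embeddings are element-conjugate. Each grade of $\mathcal V_\lambda$ is a finite dimensional representation of $G$, so it has the same $H$ character under $\epsilon_L$ and $\epsilon_R$. The characters of the $\mathcal U_\mu$, as functions on $H$, are linearly independent over series in $q$. Thus $b^L_{\lambda\mu}=b^R_{\lambda\mu}$, and $Z_{LR}=Z_{LL}$.

Conversely, for a twist one has $Z_{RR}=Z_{LL}$. If also $Z_{LR}=Z_{LL}$, then (3.1) forces $b^L_{\lambda\mu}=b^R_{\lambda\mu}$ for all labels. In particular $\dim B^L_{\lambda\mu}=\dim B^R_{\lambda\mu}$. By (2.1),

$${\rm tr}_{V_\lambda}\,\epsilon_L(h)={\rm tr}_{V_\lambda}\,\epsilon_R(h)\tag{3.2}$$

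for every integrable $\lambda$.

All fundamental weights are integrable when $k\ge6$, since no comark exceeds 6. For $SU(N)$ and $Sp(N)$ they are integrable when $k\ge1$. The fundamental characters separate conjugacy classes, so the embeddings are element-conjugate. This proves (I).

To go beyond the spectrum we use the couplings. Fix weights $\Delta_1,\Delta_2,\Delta_3$ and define

$$\Sigma_{LR}(\Delta_1,\Delta_2,\Delta_3)=\sum|C_{LR}|^2.\tag{3.3}$$

The $i$-th state runs over an orthonormal basis of the whole eigenspace $L_0=\bar L_0=\Delta_i$. This finite sum is unchanged by any isomorphism.

For each pair of triples $\lambda,\mu$, regard $\psi_L(u)$ as a vector in the Hilbert space ${\rm Hom}(\mathcal F^G_\lambda,\mathcal F^H_\mu)$. Define

$$\Psi^L_{\lambda\mu}=\sum_u|\psi_L(u)\rangle\langle\psi_L(u)|,\tag{3.4}$$

where each $u_i$ runs over an orthonormal basis of the weight $\Delta_i$ subspace of $\mathcal B^L_{\lambda_i\mu_i}$. Define $\Psi^R_{\lambda\mu}$ similarly. The Hilbert space on which these operators act does not depend on the embedding. By (2.4), $\Sigma_{LR}=\sum{\rm Tr}\,\Psi^L_{\lambda\mu}\Psi^R_{\lambda\mu}$. Hence

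$$\Sigma_{LL}+\Sigma_{RR}-2\Sigma_{LR}=\sum_{\lambda,\mu}{\rm Tr}\big(\Psi^L_{\lambda\mu}-\Psi^R_{\lambda\mu}\big)^2.\tag{3.5}$$

Every term on the right is non-negative. For a twist $\Sigma_{RR}=\Sigma_{LL}$. An isomorphism $T_{LR}\cong T_{LL}$ therefore forces $\Psi^L_{\lambda\mu}=\Psi^R_{\lambda\mu}$ in every sector and for all weights.

Now choose $\Delta_i=\Delta_{\lambda_i}-\Delta_{\mu_i}$, so that $u_i\in B_{\lambda_i\mu_i}$. For two blocks $F,F'\in\mathcal F^G_\lambda$ consider

$$W_{FF'}(g_1,g_2)=\sum_vF(g_1v_1,g_2v_2,v_3)\,\overline{F'(v_1,v_2,v_3)},\tag{3.6}$$

summed over orthonormal bases of the $V_{\lambda_i}$. In bases adapted to (2.1),

$$W_{FF'}\big(\epsilon_L(h_1),\epsilon_L(h_2)\big)=\sum_{\mu,u,e}\,[\psi_L(u)F](h_1e_1,h_2e_2,e_3)\ \overline{[\psi_L(u)F'](e_1,e_2,e_3)},\tag{3.7}$$

where $e_i$ runs over a basis of $U_{\mu_i}$. The right side depends on the embedding only through $\sum_u\psi_L(u)\otimes\overline{\psi_L(u)}$, that is, through $\Psi^L_{\lambda\mu}$. It follows that

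$$W_{FF'}\big(\epsilon_L(h_1),\epsilon_L(h_2)\big)=W_{FF'}\big(\epsilon_R(h_1),\epsilon_R(h_2)\big)\qquad\text{for all }h_1,h_2\in H.\tag{3.8}$$

Let $\lambda$ range over all triples and $F,F'$ over all invariant tensors. By the Peter–Weyl theorem, the functions (3.6) then span the ring of polynomial functions on $G\times G$ that are invariant under simultaneous conjugation. This ring separates orbits because $G$ is compact, and it is finitely generated by Hilbert's theorem. So finitely many of the functions (3.6) already separate orbits.

Let $k_0$ be a level above which all the tensors occurring in this finite set are conformal blocks. It depends only on $G$. For $k\ge k_0$, equation (3.8) says that the pairs $(\epsilon_L(h_1),\epsilon_L(h_2))$ and $(\epsilon_R(h_1),\epsilon_R(h_2))$ are conjugate by a single $g_0$.

A compact connected Lie group contains two elements that generate a dense subgroup. Taking these for $h_1,h_2$ gives $\epsilon_R=g_0^{-1}\epsilon_Lg_0$ on all of $H$. This proves (II).

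## 4. Light States and Duality at Large Level

The identities (3.1) and (3.5) compare theories with all their vacua included, and they rely on $T_{RR}\cong T_{LL}$. To remove both restrictions we determine all states of weight $O(1/k)$. That gauge invariant functions on $G$ give such states is known [5,16]. We need the converse, that there are no others up to field identification.

First consider one embedding $\epsilon$, and write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ orthogonally. The subspace $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal of $\mathfrak g$, and its orthogonal complement lies in $\mathfrak h$. By the hypothesis of (III) this complement vanishes, so $\mathfrak m$ generates $\mathfrak g$.

We use the inner product at $k=1$ to identify weights with Cartan elements. For a simple factor, let $\rho$ be the Weyl vector and define $\kappa$ by $\sum_{\alpha>0}\alpha(x)^2=\kappa|x|^2$. Then $\Delta_\lambda=c_\lambda/2(k+\kappa)$, with $c_\lambda=|\lambda+\rho|^2-|\rho|^2$. For a torus, $\rho=\kappa=0$.

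We complete a square in the shifted Hamiltonian, a device familiar from the study of branching functions [17]. Put

$$L_0(x)=L_0-x\cdot J_0+\tfrac k2|x|^2.\tag{4.1}$$

The weights of $\mathcal V_\lambda$ are invariant under the affine Weyl group. So $L_0(x)$ has the same spectrum as $L_0(x')$, where $x'$ is the image of $x$ in the fundamental alcove $\alpha_i(x')\ge0$, $\theta(x')\le1$.

The simple lowering operators raise $L_0(x')$ by $\alpha_i(x')$ or by $1-\theta(x')$. Its minimum is therefore attained on the highest weight state, where it equals

$$\Delta_\lambda-\lambda\cdot x'+\tfrac k2|x'|^2=\frac{|\lambda+\rho-(k+\kappa)x'|^2-|\rho|^2}{2(k+\kappa)}+\frac14\sum_{\alpha}\phi(\alpha(x)).\tag{4.2}$$

The last sum runs over all roots, and $\phi$ is the function of period one equal to $s(1-s)$ on $[0,1]$. To obtain (4.2) one uses

$$\rho\cdot x'-\tfrac\kappa2|x'|^2=\tfrac12\sum_{\alpha>0}\alpha(x')\big(1-\alpha(x')\big).$$

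For several factors the expressions (4.2) add.

Take a state of weight $\Delta$ in $\mathcal B_{\lambda\mu}$ and tensor it with the highest weight state of $\mathcal U_\mu$. In each factor of $H$ choose $x=(\mu+\rho)/(k+\kappa)$. This point lies in the alcove of $H$, and it makes the square vanish in the formula (4.2) for $H$. The coset Hamiltonian is $L_0^G(\epsilon(x))-L_0^H(x)$. Subtracting the value for $H$ from the lower bound for $G$ gives

$$\Delta\ \ge\ \sum_i\frac{|\lambda_i+\rho_i-(k+\kappa_i)x_i'|^2}{2(k+\kappa_i)}+\frac14\sum_{\alpha\in\mathfrak m}\phi(\alpha(x))-\sum_i\frac{|\rho_i|^2}{2(k+\kappa_i)}.\tag{4.3}$$

Here $i$ labels the simple factors of $G$, and $x'$ is the image of $\epsilon(x)$ in the alcove of $G$. The middle sum is over the weights of $H$ in the complexification of $\mathfrak m$. A non-negative term from $H$ has been dropped.

Fix $E>0$ and suppose $\Delta<E/k$. From now on, implied constants depend only on $E$ and the embeddings. The last term of (4.3) is $O(1/k)$, so each of the first two is $O(1/k)$ as well.

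The middle sum vanishes at $\xi$ exactly when $e^{2\pi i\xi}$ acts trivially on $\mathfrak m$, and hence on $\mathfrak g$. Its zeros thus form the lattice

$$\Xi=\{\xi:\ \epsilon(e^{2\pi i\xi})\in Z(G)\}.\tag{4.4}$$

The sum is periodic under $\Xi$. Since $\phi(s)\ge\frac12{\rm dist}(s,\mathbb Z)$, it is bounded below by a positive multiple of the distance to $\Xi$. Hence $x=\xi+O(1/k)$ for some $\xi\in\Xi$. The first term of (4.3) gives $\lambda=kx'+O(1)$, and the map to the alcove does not increase distances. Therefore

$$\mu=k\xi+O(1),\qquad\lambda=k\xi'+O(1),\tag{4.5}$$

where $\xi'$ is the vertex of the alcove of $G$ representing the central element $\epsilon(e^{2\pi i\xi})$.

Call a state of $T_{LR}$ *light* if both of its weights are below $E/k$. For such a state (4.5) holds for both embeddings, with the same $\lambda$ and $\mu$. The lattices $\Xi_L$ and $\Xi_R$ are commensurable, so for large $k$ the two points $\xi$ coincide. The two vertices $\xi'$ coincide too. Thus $z=e^{2\pi i\xi}$ lies in the finite group

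$$\mathcal Z=\{z\in Z(H):\ \epsilon_L(z)=\epsilon_R(z)\in Z(G)\}.\tag{4.6}$$

Spectral flow by $\xi$ commutes with the coset Virasoro algebra. It gives the usual field identification $\mathcal B_{\lambda\mu}\cong\mathcal B_{J_z\lambda,J_z\mu}$, with the same relabelling on the left and on the right [5]. The maps $J_z$ are isometries of the alcoves, and undoing the flow makes $\lambda$ and $\mu$ bounded.

The corresponding state of $\mathcal V_\lambda$ then has $L_0^G=\Delta+\Delta_\mu=O(1/k)<1$, so it is a ground state. We conclude that *for large $k$ the light states are exactly $|\mathcal Z|$ copies of the zero-mode states (2.5) with $\Delta_\lambda-\Delta_\mu<E/k$, and their labels are bounded independently of $k$.*

On these states $k\Delta$ tends to $\frac12(c_\lambda-c_\mu)$, with Casimirs summed over factors. This is the eigenvalue of

$$\mathcal D=-\tfrac12\sum_AX_A^2,\tag{4.7}$$

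where $X_A$ is an orthonormal basis of $\mathfrak m_L$ acting on $G$ by left translations. The operator $\mathcal D$ on $L^2(G)$ depends only on $\epsilon_L$, and its kernel consists of the constants. The bound on the labels, applied to $T_{LL}$, shows that it has finitely many eigenfunctions below any given $E$. Below we always choose cutoffs outside its spectrum.

In particular, for large $k$ there is exactly one field $v_z$ of weight zero for each $z\in\mathcal Z$. By unitarity and the fusion rules, $v_z^\dagger v_z$ is a non-zero multiple of the identity. These commuting fields can therefore be normalized to multiply like the elements of $\mathcal Z$. Multiplication by $v_z$ maps the first copy of the light states onto the copy labelled by $z$.

The components of the theory are cut out by the idempotents

$$e_\chi=|\mathcal Z|^{-1}\sum_z\bar\chi(z)\,v_z,\tag{4.8}$$

where $\chi$ is a character of $\mathcal Z$. The map $f\mapsto e_\chi f$ is a bijection from the first copy to the light states of the component. Three bounded labels cannot fuse to a label of order $k$, so $\langle v_zf_1f_2f_3\rangle=0$ for $z\ne1$. Each component thus has one copy of the zero-mode states, with normalized couplings given by (2.4).

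Let $m^{L,R}_{\lambda\mu}$ be the ordinary branching multiplicities. The number of light states in a component of $T_{LR}$ is $N_{LR}=\sum m^L_{\lambda\mu}m^R_{\lambda\mu}$, summed over $c_\lambda-c_\mu<2E$. For a twist $N_{RR}=N_{LL}$, so

$$N_{LL}-N_{LR}=\tfrac12\sum_{c_\lambda-c_\mu<2E}\big(m^L_{\lambda\mu}-m^R_{\lambda\mu}\big)^2.\tag{4.9}$$

If the embeddings are not element-conjugate, this is positive for a suitable $E$. That proves the last statement of (III).

For the first statement we let $\epsilon_R$ be arbitrary and extract an invariant from the limiting algebra of functions, in the spirit of [16,18]. Let $\mathcal E\subset L^2(G)$ be spanned by all eigenfunctions of $\mathcal D$, gauge invariant or not, with eigenvalue below $E_0$. Let $N=\dim\mathcal E$. Take $E_0$ large enough that $\mathcal E$ contains the matrix elements of a faithful representation, so that $\mathcal E$ separates points.

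The space $\mathcal E$ is stable under complex conjugation, under all right translations, and under left translations by $\epsilon_L(H)$. Let $K_y\in\mathcal E$ be its reproducing kernel, defined by $\langle K_y,f\rangle=f(y)$. By right invariance $\|K_y\|^2$ is independent of $y$. Its integral over $G$ is $N$, so $\|K_y\|^2=N$.

Let $\Pi$ be the orthogonal projector on gauge invariant functions, and let $f_i$ be an orthonormal basis of $\Pi\mathcal E$. Then

$$P_{LR}(y)\equiv\sum_i|f_i(y)|^2=\|\Pi K_y\|^2\le N.\tag{4.10}$$

Equality holds exactly when $K_y$ is gauge invariant. Since $\mathcal E$ separates points, this means $\epsilon_L(h)\,y\,\epsilon_R(h)^{-1}=y$ for all $h$. Such a point exists if and only if the embeddings are conjugate.

For the vector model, $y=1$ is such a point. For non-conjugate embeddings, compactness therefore gives $\max P_{LR}<N=\max P_{LL}$. Since $(\int P^n)^{1/n}\to\max P$, there is an integer $n$ with

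$$\int_Gdg\,P_{LR}^{\,n}<\int_Gdg\,P_{LL}^{\,n}.\tag{4.11}$$

It remains to express these integrals through the conformal field theory. Choose $E_1$ so large that all products of at most $2n$ elements of $\mathcal E$ involve only eigenvalues below $E_1$.

In a component at level $k$, consider the states with both weights below $E_1/k$. For large $k$ they are scalar primaries. Their two- and three-point functions define a non-degenerate bilinear form and a product $*$, through $\langle(f*f')f''\rangle=\langle ff'f''\rangle$. Let $f_i,f^i$ be dual bases of the subspace with weights below $E_0/k$, and set

$$p=\sum_if_i*f^i,\qquad I_n=\big\langle p*(p*(\cdots*p))\big\rangle\quad(n\text{ factors}).\tag{4.12}$$

The number $I_n$ is preserved by every isomorphism of components. By the classification of light states, it is a fixed polynomial in finitely many couplings (2.4). By (2.6) and the choice of $E_1$, it tends to $\int P^n$ as $k\to\infty$.

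Inequality (4.11) now shows that, for all sufficiently large $k$, $I_n$ has a different value in every component of $T_{LR}$ from its value in every component of $T_{LL}$. This completes the proof of (III).

## 5. Transposition and the Spin(8)/SU(3) Model

We now specialize to transposition, $\epsilon_R=\epsilon_L\circ\omega$, where $\omega$ is the automorphism that turns each representation of $H$ into its conjugate. The embeddings are element-conjugate exactly when every representation of $G$ is self-conjugate as a representation of $H$.

For $SU(N)\subset SU(N+1)$ with $N\ge3$, the defining representation $\mathbf N+\mathbf 1$ is not self-conjugate. By (I), the transposed model differs from the vector model at every level.

The case $SU(4)_1/SU(3)_1$ can be checked by hand. Its branching functions are the free boson characters $\chi_m$, with $m$ taken mod 12 and lowest weight $m^2/24$ for $|m|\le6$. The $SU(4)$ label is $m$ mod 4, and the $SU(3)$ label is $m$ mod 3. Transposition reverses only the second, so it sends $m$ to $5m$:

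$$Z_{LL}=\sum_m|\chi_m|^2,\qquad Z_{LR}=\sum_m\chi_m\overline{\chi_{5m}}.\tag{5.1}$$

Both theories have one vacuum. The lightest non-trivial scalar has $\Delta=1/24$ in the first and $\Delta=1/6$ in the second.

The classical argument of [3] misses this because it works in the gauge $a=0$, which is available only locally. On the cylinder the holonomy ties left movers to right movers. In (2.2) this tie is the common label $\mu$.

For $G=SU(N)$, $Sp(N)$ and $Spin(2n+1)$, element-conjugate embeddings of a connected group are conjugate [8]. The torus partition function then decides the question of duality.

For $G=Spin(2n)$ the two notions differ [7,10]. Let $\epsilon_L$ come from an irreducible real representation of dimension $2n$ that has a zero weight. Let $\epsilon_R=r\epsilon_Lr^{-1}$, with $r\in O(2n)$ of determinant $-1$.

A reflection $r'$ in a vector of zero weight commutes with the maximal torus of $H$. On that torus the two embeddings are conjugate by $rr'\in SO(2n)$, so they are element-conjugate. On the other hand, the centralizer of $H$ in $O(2n)$ is $\{\pm1\}$, $U(1)$ or $Sp(1)$, and in each case it lies in $SO(2n)$. So the embeddings are not conjugate.

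The adjoint representation of any simple $H$ of even rank qualifies. By (I)–(III), each such coset $Spin(\dim H)/H$ gives two theories with the same spectrum at every level, which are inequivalent at all sufficiently large levels.

The first of these is $Spin(8)_k/SU(3)_{3k}$, with

$$c=\frac{28k}{k+6}-\frac{8k}{k+1}.\tag{5.2}$$

Transposition fixes three Gell-Mann matrices and reverses the other five. It is therefore itself an element $r\in O(8)$ of determinant $-1$.

Each of $\mathbf 8_v,\mathbf 8_s,\mathbf 8_c$ restricts to the adjoint of $SU(3)$. Both models thus contain three scalars $\varphi_v,\varphi_s,\varphi_c$ of weight

$$\Delta=\frac{7}{2(k+6)}-\frac1{k+1}.\tag{5.3}$$

Their coupling comes from the triality tensor $F$, which is a conformal block at every level. By $SU(3)$ invariance, $F_{abc}=\alpha\,d_{abc}+\beta f_{abc}$ in real orthonormal bases.

We normalize $F$ by the Clifford relation, which gives $\sum_cF_{abc}^2=1$ for each $a,b$. Setting $a=b=8$ gives $\alpha^2=3$. Summing over $a,b$, with $\sum d^2=40/3$ and $\sum f^2=24$, gives $\beta^2=1$. This is the tensor of Okubo's algebra [19]. Transposition reverses $d$ and preserves $f$, so

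$$\psi_LF=\alpha\,d+\beta f,\qquad\psi_RF=-\alpha\,d+\beta f.\tag{5.4}$$

These two blocks are not proportional. The corresponding term of (3.5) is therefore positive, and $T_{LR}\not\cong T_{LL}$ *at every level*, although $Z_{LR}=Z_{LL}$. At large level (2.4) gives

$$\lim_{k\to\infty}\left|\frac{\langle\varphi_v\varphi_s\varphi_c\rangle_{LR}}{\langle\varphi_v\varphi_s\varphi_c\rangle_{LL}}\right|=\frac{40-24}{40+24}=\frac14.\tag{5.5}$$

At $k=1$ the central charge vanishes. The example is then akin to the known pairs of $SU(3)$ graphs that share a modular invariant [20].

We turn finally to the non-compact models of [3]. Their semi-classical geometry is described globally by the ring of gauge invariant polynomials on $G$ together with the wave operator $\mathcal D$ [21]. After complexification these data are the same for all real forms.

The integral of an invariant polynomial is its component in the kernel of $\mathcal D$. The function $P$ equals $\sum f_if^i$ for any dual bases. Hence $\int P^n$ is preserved by every ring isomorphism that commutes with $\mathcal D$, and no reality condition is needed. By (4.11), the twisted and vector geometries are isomorphic in this complexified sense exactly when the embeddings are conjugate in $G_{\mathbb C}$.

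For the cosets with one time coordinate listed in [3], transposition gives the following.

| Coset | Isomorphic to vector geometry | Reason |
|---|---|---|
| $SO(d-1,2)/SO(d-1,1)$, $SO(n,2)/SO(n)$ | yes | an orthogonal matrix realizing $\omega$ extends with determinant one |
| $Sp^*(2n)/SU(n)$, $E_7^*/E_6$, and $SO^*(2n)/SU(n)$ for even $n$ | yes | $-1$ lies in the Weyl group of $G$ |
| $SO^*(2n)/SU(n)$ for odd $n\ge3$ | no | the half-spinor $\Lambda^{\rm even}\mathbb C^n$ is not self-conjugate |
| $SU(n,m)/SU(n)\times SU(m)$ | exactly when $n,m\le2$ | $\omega$ is then inner; otherwise $\mathbf n+\mathbf m$ is not self-conjugate |
| $E_6^*/SO(10)$ | no | $\mathbf{27}=\mathbf{16}+\mathbf{10}+\mathbf 1$ is not self-conjugate |

For non-compact groups this is a statement about the global target geometry only. Extending (I)–(III) to their full quantum spectra would require an analogue of (2.2) and (2.4) with continuous labels, which we have not attempted.

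## References

[1] E. Witten, Phys. Rev. D44 (1991) 314.

[2] A. Giveon, Mod. Phys. Lett. A6 (1991) 2843; E. Kiritsis, Mod. Phys. Lett. A6 (1991) 2871; R. Dijkgraaf, H. Verlinde and E. Verlinde, Nucl. Phys. B371 (1992) 269.

[3] I. Bars and K. Sfetsos, "Generalized Duality and Singular Strings in Higher Dimensions", USC-91/HEP-B5, Mod. Phys. Lett. A7 (1992) 1091.

[4] E. Kiritsis and N.A. Obers, "A New Duality Symmetry in String Theory", hep-th/9406082.

[5] T. Quella and V. Schomerus, "Asymmetric Cosets", hep-th/0212119.

[6] S. Driezen, A. Sevrin and D.C. Thompson, "Integrable asymmetric λ-deformations", arXiv:1902.04142.

[7] E.B. Dynkin, Mat. Sbornik 30 (1952) 349.

[8] M. Larsen, Israel J. Math. 88 (1994) 253.

[9] K. Hori, Commun. Math. Phys. 182 (1996) 1; G.W. Moore, E. Rabinovici and R.K. Singh, "A Comment On Topological Degeneracy In Gauged WZW Models", arXiv:2608.11308.

[10] S. Wang, "Dimension Data, Local and Global Conjugacy in Reductive Groups", arXiv:0707.0144; "On Local and Global Conjugacy", arXiv:1212.4297.

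[11] A. Davydov, "Bogomolov multiplier, double class-preserving automorphisms and modular invariants for orbifolds", arXiv:1312.7466.

[12] K. Gawędzki and A. Kupiainen, Nucl. Phys. B320 (1989) 625.

[13] D. Gepner and E. Witten, Nucl. Phys. B278 (1986) 493.

[14] B. Gui, Commun. Math. Phys. 366 (2019) 333; J.E. Tener, "Fusion and positivity in chiral conformal field theory", arXiv:1910.08257.

[15] E. Witten, Commun. Math. Phys. 144 (1992) 189.

[16] J. Fröhlich and K. Gawędzki, "Conformal Field Theory and Geometry of Strings", hep-th/9310187.

[17] V.G. Kac and M. Wakimoto, Adv. Math. 70 (1988) 156.

[18] D. Roggenkamp and K. Wendland, Commun. Math. Phys. 251 (2004) 589.

[19] S. Okubo, Hadronic J. 1 (1978) 1250.

[20] P. Di Francesco and J.-B. Zuber, Nucl. Phys. B338 (1990) 602.

[21] I. Bars and K. Sfetsos, "Conformally Exact Metric and Dilaton in String Theory on Curved Spacetime", hep-th/9206006.
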